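\documentclass[12pt]{article}
\usepackage{a4,amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{proposition}[thm]{PROPOSITION}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{{\cal H}}
\newcommand{\AAA}{{\cal A}}
\newcommand{\FF}{{\cal F}}
\newcommand{\OO}{{\cal O}}
\newcommand{\PP}{{\cal P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf The Time-Slice Axiom\\ Does Not Imply the Diamond Property\\ for Wightman Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Poincar\'e covariant Wightman theory in four space-time dimensions is constructed that satisfies the time-slice axiom but not the diamond property (local primitive causality). The time-slice axiom holds for every neighbourhood of every Cauchy surface, and for flat slices also in the $C^*$-algebraic sense. The model is generated by countably many tensor fields, built from free fields of masses $1,2,3,\dots$. It satisfies nuclearity, the split property, wedge duality and the Bisognano-Wichmann property. The diamond property holds over every ball of radius larger than $\pi$ and fails over every ball of smaller radius. For additive Poincar\'e covariant nets it is restored by any finite bound on the speed with which the domain of dependence spreads.
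\end{abstract}

\section{Introduction}

The existence of a dynamical law is expressed in local quantum physics by two postulates that go back to Haag and Schroer \cite{HS}. The \emph{time-slice axiom}, or primitive causality, asks that the observables in an arbitrarily thin slice of space-time generate all observables. The \emph{diamond property}, or local primitive causality, asks that the observables near a spatial ball generate those in the double cone over the ball. The second postulate implies the first, and it is the one needed in many applications. It is built into locally covariant quantum field theory \cite{BFV} and the theory of local measurements \cite{FV}, and it has been put forward as the proper statement of relativistic causality \cite{EV}.

Since local commutativity already forbids signals faster than light, it is natural to expect that the first postulate also implies the second. Haag and Schroer derived the diamond property in 1962 with the help of a duality assumption; cf.\ also \cite{HV}. In 1975 Garber \cite{G} proved that the two postulates are equivalent for scalar generalized free fields, so the familiar examples that violate one of them violate both. More recently Calder\'on \cite{C} has argued that the diamond property follows from the spectrum condition, locality and primitive causality without duality. He treats a local and a global form of primitive causality as interchangeable. One can separate the two postulates artificially by discarding observables in small regions, at the cost of additivity. For nets generated by Wightman fields the question has, to our knowledge, remained undecided.

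We answer it here in the negative. Let $\phi_k$ be independent free scalar fields of mass $k=1,2,\dots$ and let $\Phi_0=\sum_k\phi_k$. This is a generalized free field, the boundary value of a free field in five dimensions (cf.\ \cite{DR}). We adjoin to it the traceless parts of
\[
\partial_{\mu_1}\cdots\partial_{\mu_a}(-\Box)^{-a}\Phi_0,\qquad a=1,2,\dots .
\]
The local algebras of this theory turn out to be those of the free fields $\phi_k$ for every connected region containing a spatial ball of radius $\pi$. In particular the theory has the same quasilocal algebra and the same particles as the free one. Nevertheless, for every smaller ball there is a coherent state that agrees with the vacuum near the ball and differs from it inside the double cone. Thus the global and the local form of primitive causality are not interchangeable, and the implication stated in \cite{C} fails for the global form.

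It is known that derivatives of a free field can generate the same wedge algebras as the field itself and yet smaller algebras for bounded regions \cite{Y}, \cite{GY}; see also \cite{L} for the failure of duality for generalized free fields. We use the same device. Derivatives of a single free field still obey a hyperbolic equation, however, and so have the diamond property. What is new is to let the order of the derivative grow together with the inverse power of the mass. The commutant of a local algebra is then described by a sequence of polynomials (Lemma \ref{poly}), and the classical inequalities of Chebyshev and Bernstein decide whether these polynomials must vanish.

In short, the time-slice axiom does not imply the diamond property, even when it is combined with the Wightman axioms, a mass gap, nuclearity and wedge duality. The precise statement is Theorem \ref{main}.

\section{Definition of the Model}

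We write $x=(x^0,\vec x)$, $x\cdot y=x^0y^0-\vec x\cdot\vec y$, $x^2=x\cdot x$ and $\Box=\partial\cdot\partial$. The Euclidean norm on $\RR^4$ or $\CC^4$ is $|x|$, and $B_r\subset\RR^4$ is the open Euclidean ball of radius $r$ about the origin. Test functions and lightlike vectors are real. We put
\begin{equation}
D_R=\{x:|x^0|+|\vec x|<R\},\qquad L_{R,\eps}=\{x\in D_R:|x^0|<\eps\}.
\end{equation}
The double cone $D_R$ is both the causal completion and the domain of dependence of the lens $L_{R,\eps}$. A \emph{disc} of radius $R$ is a Poincar\'e transform of $\{x:x^0=0,\ |\vec x|\leq R\}$.

Let $\OO\mapsto\AAA(\OO)$ be a Poincar\'e covariant net of von Neumann algebras on a Hilbert space $\HH$, indexed by the open subsets of $\RR^4$. It is \emph{additive} if $\AAA(\bigcup_i\OO_i)=\bigvee_i\AAA(\OO_i)$ for all families of open sets. The postulates to be compared are the following.
\begin{itemize}
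\item[(T)] $\AAA(N)={\cal B}(\HH)$ for every open set $N$ containing a Cauchy surface.
\item[(T$^*$)] For every bounded $\OO$ and every $\eps>0$ there is an $R$ such that $\AAA(\OO)\subset\AAA(L_{R,\eps})$.
\item[(D)] $\AAA(L_{R,\eps})=\AAA(D_R)$ for all $R,\eps>0$.
\end{itemize}
Condition (T) is the time-slice axiom. Condition (T$^*$) implies its $C^*$-algebraic version, namely that the observables in bounded parts of a flat slice are norm dense in the quasilocal algebra. Condition (D) is the diamond property in its simplest case.

Let $H_k^+$ be the positive mass shell of mass $k$, with its invariant measure $d\mu_k=(2\pi)^{-3}d^3p/2p^0$. The one-particle space of the model is
\begin{equation}
\HH^{(1)}=\bigoplus_{k\geq1}L^2(H_k^+,d\mu_k),
\end{equation}
and $\HH$ is the symmetric Fock space over it, with vacuum $\Omega$. For $\eta\in\HH^{(1)}$ let $\phi(\eta)=a(\eta)+a^*(\eta)$ and $W(\eta)=\exp({\rm i}\phi(\eta))$. Then
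\begin{equation}\label{weyl}
W(\xi)^*\phi(\eta)W(\xi)=\phi(\eta)+2\,{\rm Im}\langle\xi,\eta\rangle .
\end{equation}
For a test function $f$ let $E_kf$ be the restriction of $\int e^{{\rm i}p\cdot x}f(x)dx$ to $H_k^+$. The free field of mass $k$ is $\phi_k(f)=\phi(E_kf)$. Note that $(\sum_k\|E_kf\|^2)^{1/2}$ is a continuous seminorm on ${\cal S}(\RR^4)$.

For $a=0,1,2,\dots$ and lightlike $\zeta$ we define
\begin{equation}\label{fields}
\Phi_a(x;\zeta)=\sum_{k\geq1}k^{-2a}\,(\zeta\cdot\partial)^a\phi_k(x).
\end{equation}
The tensors $\zeta^{\otimes a}$ span the symmetric traceless tensors of rank $a$, so $\Phi_a$ is a Hermitian tensor field with finitely many components. These fields are tempered, covariant and mutually local, because the $\phi_k$ are. The mass shells are isolated from each other, so $\Omega$ is cyclic already for $\Phi_0$. Hence the family (\ref{fields}) satisfies the Wightman axioms, with a unique vacuum and a mass gap.

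Let $K(\OO)$ be the closed real span of the one-particle vectors $\Phi_a(f;\zeta)\Omega$, for all $a$ and $\zeta$ and all $f\in C_c^\infty(\OO)$. Let $F(\OO)\supset K(\OO)$ be the closed real span of the vectors $\phi_k(f)\Omega$, for all $k$ and $f\in C_c^\infty(\OO)$. We set
\begin{equation}
\AAA(\OO)=\{W(\eta):\eta\in K(\OO)\}'',\qquad \FF(\OO)=\{W(\eta):\eta\in F(\OO)\}''.
\end{equation}
Both nets are local and Poincar\'e covariant, and partitions of unity show that they are additive. The net $\AAA$ is our model, and $\FF\supset\AAA$ is the net of the free fields.

We shall use three known facts about $\FF$. First, a distributional solution of the Klein-Gordon equation in $\RR^4$ or in $D_R$ is zero if it vanishes near a Cauchy surface of that region. Consequently $\FF$ satisfies (T), (T$^*$) and (D), cf.\ \cite{D}. Second, $\FF$ satisfies wedge duality, and the modular groups of its wedge algebras in the vacuum are the Lorentz boosts \cite{BW}. Third, let $H$ be the Hamiltonian and $\OO$ bounded. The map $A\mapsto e^{-\beta H}A\Omega$ from $\FF(\OO)$ to $\HH$ is nuclear, and its nuclear norm is at most $\exp((\beta_0/\beta)^n)$ as $\beta\to0$, for suitable $\beta_0$ and $n$. This is shown in \cite{BuW}; the mass spectrum used here is treated explicitly in Section 3 of \cite{F}. The bound is inherited by the subnet $\AAA$, which therefore has the split property \cite{BDF}.

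\section{Computation of the commutants of the local algebras}

For a closed real subspace $K\subset\HH^{(1)}$ let $K'$ be the set of all $\xi$ with ${\rm Im}\langle\xi,\eta\rangle=0$ for $\eta\in K$. One has $K''=K$. By (\ref{weyl}), $W(\xi)$ commutes with $\AAA(\OO)$ if and only if $\xi\in K(\OO)'$. Our task is thus to determine $K(\OO)'$.

With a vector $\xi=(\xi_k)\in\HH^{(1)}$ we associate the real distributions
\begin{equation}\label{uk}
u_k(x)={\rm Im}\int\overline{\xi_k(p)}\,e^{{\rm i}p\cdot x}\,d\mu_k(p),
\qquad (\Box+k^2)u_k=0 .
\end{equation}
They satisfy $u_k(f)={\rm Im}\langle\xi_k,E_kf\rangle$, and $u_k$ determines $\xi_k$. For a bounded real function $q$ on the set $\{k^{-2}:k\geq1\}$ we put
\begin{equation}
U_q=\sum_{k\geq1}q(k^{-2})\,u_k,\qquad \|q\|=\sup_k|q(k^{-2})| .
\end{equation}
The Schwarz inequality gives, for every test function $g$,
\begin{equation}\label{bound}
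\sup_x|(U_q*g)(x)|\leq C_g\|q\|,\qquad C_g=\|\xi\|\Big(\sum_k\|E_kg\|^2\Big)^{1/2}.
\end{equation}
For $q(w)=w^a$ we write $U_a$ instead of $U_q$. Then
\begin{equation}\label{chain}
-\Box U_{a+1}=U_a .
\end{equation}
By the definitions, $\xi\in F(\OO)'$ if and only if all $u_k$ vanish in $\OO$, whereas $\xi\in K(\OO)'$ if and only if
\begin{equation}\label{eqs}
(\zeta\cdot\partial)^aU_a=0\quad\hbox{in $\OO$, for all $a\geq0$ and all lightlike $\zeta$.}
\end{equation}

Let $\PP_a$ denote the space of real polynomials on $\RR^4$ annihilated by $(\zeta\cdot\partial)^a$ for every lightlike $\zeta$. These spaces increase with $a$, they are stable under convolution with test functions, and $\PP_0=\{0\}$.

\begin{lm}\label{poly}
Let $a\geq1$, and let $V$ be a real distribution on a connected open set with $(\zeta\cdot\partial)^aV=0$ for all lightlike $\zeta$. Then $V$ is the restriction of an element of $\PP_a$. Every $V\in\PP_a$ has degree at most $2a-2$, and for $d\geq a$ its homogeneous component $V_d$ of degree $d$ is divisible by $(x^2)^{d-a+1}$.
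\end{lm}
\begin{proof}
Use coordinates belonging to a basis of four lightlike vectors. Every derivative of order $4a-3$ contains one of the four directions at least $a$ times. Hence $V$ is a polynomial, and each $V_d$ belongs to $\PP_a$.

Suppose $V_d\neq0$ and write $V_d=(x^2)^sQ$ with $Q$ not divisible by $x^2$. Division with respect to $x^0$ leaves a non-zero remainder $\alpha(\vec x)x^0+\beta(\vec x)$, which cannot vanish identically for both signs in $x^0=\pm|\vec x|$. So there is a lightlike $\zeta$ with $Q(\zeta)\neq0$. If $x\cdot\zeta\neq0$, then
\[
V_d(x+\lambda\zeta)=(x^2+2\lambda\,x\cdot\zeta)^s\,Q(x+\lambda\zeta)
\]
has degree exactly $s+(d-2s)=d-s$ in $\lambda$. Therefore $d-s\leq a-1$. Since $2s\leq d$, this also gives $d\leq2(d-s)\leq2a-2$.
\end{proof}

Combining the lemma with (\ref{eqs}) we arrive at the following description.

\begin{proposition}\label{comm}
Let $\OO$ be open and connected. Then $\xi\in K(\OO)'$ if and only if, for every $a\geq0$, $U_a$ agrees in $\OO$ with an element of $\PP_a$. In that case the same is true of $U_q$ for every polynomial $q$ of degree at most $a$.
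\end{proposition}

To exploit this we need two classical estimates of Bernstein type. We include the short proof.

\begin{lm}\label{bern}
Let $P$ be a polynomial of degree at most $m$, where $m\geq1$.
\begin{itemize}
\item[(i)] If $P$ is a polynomial on $\RR^4$, then $|P(z)|\leq(1+4|z|/r)^m\sup_{B_r}|P|$ for all $z\in\CC^4$.
\item[(ii)] If $P$ is a polynomial in one variable $\lambda$, then the coefficient of $\lambda^d$ has modulus at most $2^{m+1}m^{m-d}\sup_{[-1,1]}|P|$.
\end{itemize}
\end{lm}
\begin{proof}
By the maximum principle, a trigonometric polynomial $S$ of degree at most $m$ satisfies $|S(t)|\leq e^{m|{\rm Im}\,t|}\sup_\RR|S|$.

For (i) let $z=x+{\rm i}y\neq0$ and $\sinh s=2|z|/r$. The vectors $x/\cosh s$ and $y/\sinh s$ have length at most $r/2$. Apply the estimate at $t={\rm i}s$ to
\[
S(t)=P\Big(\frac{x\cos t}{\cosh s}+\frac{y\sin t}{\sinh s}\Big),
\]
and use $e^s\leq1+2\sinh s$.

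For (ii) take $S(t)=P(\cos t)$. This gives $|P(\lambda)|\leq(1+2|\lambda|)^m\sup_{[-1,1]}|P|$ for complex $\lambda$. Now use Cauchy's estimate on the circle $|\lambda|=m$, together with $(1+2m)^m\leq2(2m)^m$.
\end{proof}

\section{Causal propagation in small regions}

We first show that the diamond property fails. The solutions $u_k$ will be invariant under the Lorentz transformations about a point $y$ in the past of the double cone. They are chosen so that their sum vanishes up to a certain proper time from $y$, but not beyond it.

\begin{proposition}\label{small}
Let $0<\eps<R$ and $R+\eps<\pi$. There is a $\xi\in\HH^{(1)}$ such that $W(\xi)$ commutes with $\AAA(L_{R,\eps})$, while the expectation value of $\Phi_0$ in the state $W(\xi)\Omega$ does not vanish identically in $D_R$. In particular $\AAA(L_{R,\eps})\neq\AAA(D_R)$.
\end{proposition}
\begin{proof}
The assumptions allow us to choose $T$, $\tau_1$ and $\tau_2$ with
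\[
R<T,\qquad T+\eps<\tau_1<\tau_2<\min(\pi,T+R).
\]
Let $y=(-T,\vec0\,)$. The open forward cone with apex $y$ contains $D_R$ and the set $\{x^0=0,\ |\vec x|<T\}$. In this cone let $\tau(x)=((x-y)^2)^{1/2}$ and
\begin{equation}
e_k(x)=\int_{-1}^1\cos(ks\tau(x))\sqrt{1-s^2}\,ds .
\end{equation}
One partial integration shows that $e_k''+3\tau^{-1}e_k'+k^2e_k=0$, where the primes denote derivatives with respect to $\tau$. This is the equation $(\Box+k^2)e_k=0$. On compact subsets of the cone, each derivative of $e_k$ is polynomially bounded in $k$.

Let $G$ be a smooth, even, $2\pi$-periodic real function with mean zero, which vanishes on $[-\tau_1,\tau_1]$ and is positive on $(\tau_1,\tau_2)$. Such a function exists because $\tau_2<\pi$. Write
\[
G(z)=\sum_{k\geq1}h_k\cos kz,\qquad G_a(z)=\sum_{k\geq1}k^{-2a}h_k\cos kz .
\]
The coefficients $h_k$ decrease rapidly. Since $G_a^{(2a)}=(-1)^aG$, for $a\geq1$ the function $G_a$ agrees on $[-\tau_1,\tau_1]$ with an even polynomial of degree at most $2a-2$.

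Take a smooth function $\chi(\vec x)$ with compact support in $|\vec x|<T$ and equal to $1$ for $|\vec x|\leq R$. Let $u_k$ be the solution of the Klein-Gordon equation of mass $k$ with Cauchy data $h_k\chi e_k$ and $h_k\chi\,\partial_0e_k$ at $x^0=0$. It has the form (\ref{uk}), with
\[
\|\xi_k\|\leq C\big(\|\omega_k^{1/2}u_k(0,\cdot)\|_{L^2}+\|\omega_k^{-1/2}\partial_0u_k(0,\cdot)\|_{L^2}\big),
\qquad\omega_k=(k^2-\Delta)^{1/2},
\]
and $C$ independent of $k$. These norms decrease rapidly in $k$, so $\xi=(\xi_k)$ belongs to $\HH^{(1)}$. In $D_R$ we have $u_k=h_ke_k$, and hence
\begin{equation}\label{Ua}
U_a(x)=\int_{-1}^1G_a(s\tau(x))\sqrt{1-s^2}\,ds\qquad(x\in D_R).
\end{equation}

For $x\in L_{R,\eps}$ we have $\tau(x)\leq x^0+T<\tau_1$. By (\ref{Ua}), $U_0$ vanishes in $L_{R,\eps}$, and for $a\geq1$, $U_a$ is there a polynomial of degree at most $a-1$ in $(x-y)^2$. Along a lightlike line $(x-y)^2$ is an affine function of the parameter. Thus (\ref{eqs}) holds in $L_{R,\eps}$, and $W(\xi)$ commutes with $\AAA(L_{R,\eps})$.

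On the other hand, for $\tau_1<\tau<\tau_2$ the point $x=(\tau-T,\vec0\,)$ lies in $D_R$, and $U_0(x)>0$ by (\ref{Ua}). By (\ref{weyl}) the expectation value of $\Phi_0(x)$ in $W(\xi)\Omega$ is $2U_0(x)$. In particular $\xi\notin K(D_R)'$, so $W(\xi)$ does not commute with $\AAA(D_R)$.
\end{proof}

No measurement in the lens distinguishes $W(\xi)\Omega$ from the vacuum, but a measurement of $\Phi_0$ in its domain of dependence does.

\section{Causal propagation in large regions}

The construction of the last section needs $R<\pi$. We now show that this restriction is genuine. The number $\pi$ enters through the following approximation problem on the mass spectrum.

\begin{lm}\label{cheb}
For every $a\geq1$ there is a monic polynomial $q_a$ of degree $a$ with
\[
\|q_a\|\leq\frac{2(\pi/2)^{2a}}{(2a)!}.
\]
\end{lm}
\begin{proof}
Let $P(z)=2(\pi/2)^{2a}T_{2a}((z-\pi)/\pi)$, where $T_{2a}$ is the Chebyshev polynomial. Then $P$ is monic of degree $2a$, even in $z-\pi$, and bounded by $2(\pi/2)^{2a}$ on $[0,\pi]$. Its odd derivatives vanish at $\pi$, so repeated partial integration gives
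\[
\int_0^\pi P(z)\cos kz\,dz=\sum_{j=1}^a(-1)^jP^{(2j-1)}(0)\,k^{-2j}\qquad(k\geq1).
\]
Since $P^{(2a-1)}(0)=-\pi(2a)!$, the right side equals $(-1)^{a+1}\pi(2a)!\,q_a(k^{-2})$ with a monic polynomial $q_a$ of degree $a$. The left side has modulus at most $2\pi(\pi/2)^{2a}$.
\end{proof}

\begin{proposition}\label{large}
If a connected open set $\OO$ contains a disc of radius $\pi$, then $\AAA(\OO)=\FF(\OO)$.
\end{proposition}
\begin{proof}
By covariance we may assume that the disc is centered at the origin and lies in the plane $x^0=0$. As $\OO$ is open, there are $R>\pi$ and $\delta>0$ such that the cylinder
\[
Z=\{x:|x^0|\leq\delta,\ |\vec x|\leq R\}
\]
satisfies $Z+B_\delta\subset\OO$. Fix $\rho$ with $\pi<\rho<R$. The set $Z_0=\{x\in Z:x^2\leq-\rho^2\}$ has interior points.

Let $\xi\in K(\OO)'$. We show by induction that every $U_n$ vanishes in $\OO$. For $n=0$ this is part of (\ref{eqs}). Let $n\geq1$ and suppose that $U_0,\dots,U_{n-1}$ vanish in $\OO$. Fix a test function $g$ with support in $B_\delta$, and let $a\geq2n$. In what follows $C$ denotes constants that do not depend on $a$.

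By Proposition \ref{comm}, $U_{q_a}*g$ agrees on $Z$ with a polynomial $V\in\PP_a$. By (\ref{bound}) and Lemma \ref{cheb},
\begin{equation}\label{supV}
\sup_Z|V|\leq C\,\frac{(\pi/2)^{2a}}{(2a)!}.
\end{equation}
Put $j=a-n$. For $i<a$, Eq.\ (\ref{chain}) shows that $(-\Box)^jU_i$ is either one of $U_0,\dots,U_{n-1}$ or a derivative of $U_0$, so it vanishes in $\OO$. Since $q_a$ is monic, it follows that $(-\Box)^jU_{q_a}=U_n$ in $\OO$. At the origin only the homogeneous component of degree $2j$ contributes, and therefore
\begin{equation}\label{origin}
(U_n*g)(0)=(-\Box)^jV_{2j}.
\end{equation}

We next estimate $V_{2j}$. For $x\in Z$ the segment $\{\lambda x:|\lambda|\leq1\}$ lies in $Z$, and $V_{2j}(x)$ is the coefficient of $\lambda^{2j}$ in $V(\lambda x)$. Lemma \ref{bern}(ii), with $m=2a-2$ and $d=2a-2n$, and (\ref{supV}) give
\[
\sup_Z|V_{2j}|\leq C\,a^{2n}\,\frac{\pi^{2a}}{(2a)!}.
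\]
By Lemma \ref{poly} we can write $V_{2j}=(x^2)^{a-2n+1}Q$, where $Q$ is homogeneous of degree $2n-2$. On $Z_0$ we have $|x^2|\geq\rho^2$, and hence
\begin{equation}\label{supQ}
\sup_{Z_0}|Q|\leq C\,a^{2n}\,\frac{(\pi/\rho)^{2a}}{(2a)!}.
\end{equation}
The essential point is that the degree of $Q$ does not depend on $a$. There is a unique decomposition
\[
Q=\sum_{b=0}^{n-1}(x^2)^{n-1-b}H_{2b},
\]
with $H_{l}$ homogeneous of degree $l$ and $\Box H_{l}=0$. The constant $H_0$ is a linear functional of $Q$ on a fixed finite dimensional space, and $\sup_{Z_0}|Q|$ is a norm on this space. So $|H_0|$ obeys a bound of the form (\ref{supQ}).

Now $V_{2j}=\sum_b(x^2)^{j-b}H_{2b}$, and
\[
\Box\big((x^2)^iH_l\big)=4i(i+l+1)\,(x^2)^{i-1}H_l .
\]
Thus $\Box^j$ annihilates the terms with $b>0$, and $\Box^jV_{2j}=4^jj!\,(j+1)!\,H_0$. The largest binomial coefficient of order $2j+1$ is at least $2^{2j+1}/(2j+2)$, whence $4^jj!\,(j+1)!\leq(2j+2)!\leq(2a)!$. Inserting this in (\ref{origin}) we obtain
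\[
|(U_n*g)(0)|\leq C\,a^{2n}(\pi/\rho)^{2a}.
\]
The right side tends to zero as $a\to\infty$. Since $g$ was arbitrary, $U_n$ vanishes in $B_\delta$. It is a polynomial in $\OO$, so it vanishes in all of $\OO$. This completes the induction.

We now know that $U_q=0$ in $\OO$ for every polynomial $q$. The characteristic function of the isolated point $k^{-2}$ is continuous on the compact set $\{0\}\cup\{i^{-2}:i\geq1\}$, and is therefore a uniform limit of polynomials there. By (\ref{bound}), $u_k=0$ in $\OO$ for every $k$, that is, $\xi\in F(\OO)'$. Hence $K(\OO)'\subset F(\OO)'$, and $K(\OO)=F(\OO)$.
\end{proof}

The proposition applies to all wedges, so $\AAA$ inherits wedge duality and the Bisognano-Wichmann property from $\FF$. It also applies to lenses of radius $R>\pi$, however thin they are. For such $R$,
\begin{equation}\label{largeD}
\AAA(L_{R,\eps})=\FF(L_{R,\eps})=\FF(D_R)=\AAA(D_R).
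\end{equation}
In particular $\AAA$ satisfies (T$^*$).

\section{Causal propagation from arbitrary Cauchy surfaces}

A thin neighbourhood of a curved Cauchy surface need not contain any large disc, so (T) requires a separate argument. It rests on the fact that a solution which is very well approximated by polynomials has bounded momentum.

\begin{proposition}\label{cauchy}
The net $\AAA$ satisfies {\rm (T)}.
\end{proposition}
\begin{proof}
Cauchy surfaces are connected, so we may assume that $N$ is connected. After a translation, $B_{2r}\subset N$ for some $r>0$. Let $\xi\in K(N)'$. We have to show that $\xi=0$, for then $K(N)=\HH^{(1)}$ and $\AAA(N)$ is irreducible.

Fix $k$. For $a\geq k$ consider the polynomial of degree $a$
\[
p_a(w)=\prod_{\substack{1\leq i\leq a+1\\ i\neq k}}\frac{w-i^{-2}}{k^{-2}-i^{-2}} .
\]
It equals $1$ at $k^{-2}$ and vanishes at the other points $j^{-2}$ with $j\leq a+1$. For $j>a+1$ we have $|j^{-2}-i^{-2}|\leq i^{-2}$ in each factor, so
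\[
|p_a(j^{-2})|\leq\prod_{\substack{1\leq i\leq a+1\\ i\neq k}}\frac{k^2}{|i^2-k^2|}\leq C_k\,\frac{k^{2a}}{(a!)^2}.
\]
The last step uses that $\prod_{i\neq k}|1-k^2/i^2|$ converges to a non-zero limit. By (\ref{bound}), $U_{p_a}\to u_k$ as distributions. By Proposition \ref{comm}, $U_{p_a}$ agrees in $N$ with a polynomial $P_a$ of degree at most $2a-2$.

Let $g$ be a test function with support in $B_r$. By (\ref{bound}), $(P_{a+1}-P_a)*g$ is bounded on $B_r$ by $Ck^{2a}/(a!)^2$, with $C$ independent of $a$. Lemma \ref{bern}(i) gives, for $z\in\CC^4$,
\[
\sum_{a\geq k}\big|((P_{a+1}-P_a)*g)(z)\big|\leq C\sum_{a\geq k}\frac{k^{2a}(1+4|z|/r)^{2a}}{(a!)^2}\leq C\,e^{2k(1+4|z|/r)} .
\]
Hence $P_a*g$ converges locally uniformly to an entire function of exponential type at most $bk$, where $b=8/r$.

Every test function of compact support is a finite sum of translates of such functions $g$. Therefore $P_a$ converges to a distribution $v$ on all of $\RR^4$, and $v=u_k$ in $N$. For $g$ as above, $(\Box+k^2)v*g$ is entire and vanishes on $B_r$, so it is zero. Thus $v$ solves the Klein-Gordon equation. Since $N$ contains a Cauchy surface, $v=u_k$ everywhere.

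It follows that $u_k*g$ has exponential type at most $bk$. It is bounded on $\RR^4$ by (\ref{bound}). By the Paley-Wiener theorem its Fourier transform has support in $|p|\leq bk$. As $g$ is arbitrary, $\xi_k$ vanishes for $|p|>bk$, with $b$ independent of $k$.

The set $\{p\in H_k^+:|p|\leq bk\}$ has $\mu_k$-measure at most ${\rm const.}\,k^2$. Hence $u_k$ is smooth, and (\ref{uk}) gives
\[
\sup_x|\partial^\alpha u_k(x)|\leq C_\alpha\,k^{|\alpha|+1}\|\xi_k\|
\]
with $C_\alpha$ independent of $k$. Moreover $\partial^\alpha u_k(x)\to0$ as $|x|\to\infty$. For smooth densities of compact support on the mass shell this decay follows from the method of stationary phase, and it extends to integrable densities by approximation.

Let $n\geq1$ and $|\alpha|\leq2n-2$. The series $\partial^\alpha U_n=\sum_kk^{-2n}\partial^\alpha u_k$ converges uniformly, because $\sum_kk^{-1}\|\xi_k\|<\infty$. So $\partial^\alpha U_n$ tends to zero at infinity. In $N$, $U_n$ is a polynomial of degree at most $2n-2$. If this polynomial were not zero, one of these derivatives would be a non-zero constant on the unbounded set $N$, which is impossible. Thus all $U_n$ vanish in $N$, and so does $u_k=\lim U_{p_a}$. Hence $u_k=0$ for every $k$, and $\xi=0$.
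\end{proof}

In our model, determining the observables a short time ahead can require initial data on a disc of radius $\pi$, however short the time is. The next proposition shows that such behaviour cannot be avoided in a counterexample. If the radius needed is at most proportional to the time, then Lorentz covariance reduces the constant of proportionality to the speed of light. The proof is an algebraic version of the sweeping argument familiar from Holmgren's uniqueness theorem.

\begin{proposition}\label{speed}
For $c>0$ and $s\neq0$ put
\[
Z_s=\{x:|x^0+s|<|s|/2,\ |\vec x|<c|s|\}.
\]
An additive Poincar\'e covariant net ${\cal M}$ satisfies {\rm (D)} if and only if there is a $c$ with the following property: for all sufficiently small $|s|$, the origin has a neighbourhood $\OO_s$ with ${\cal M}(\OO_s)\subset{\cal M}(Z_s)$.
\end{proposition}
\begin{proof}
If (D) holds we can take $c=2$, since $Z_s$ then contains a translate of $L_{2|s|,|s|/2}$ whose double cone contains the origin.

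For the converse, call a point \emph{good} if it has a neighbourhood whose algebra is contained in ${\cal M}(L_{R,\eps})$. The good points form an open set containing $L_{R,\eps}$. By additivity it suffices to show that every $x\in D_R$ is good. We treat $x^0\geq\eps$; the case $x^0\leq-\eps$ is the same with $s<0$.

Choose $p\in D_R$ in the timelike future of $x$. The set
\[
X=\{z:0\leq z^0\leq p^0,\ (p-z)^2\geq(p-x)^2\}
\]
is a compact subset of $D_R$ and contains $x$. Suppose that some of its points are not good. Among them choose $z$ with $\sigma^2=(p-z)^2$ maximal, where $\sigma>0$. Then $z^0\geq\eps$.

Let $\Lambda$ be a proper orthochronous Lorentz transformation taking $(\sigma,\vec0\,)$ to $p-z$. For small $s>0$, every $w\in z+\Lambda Z_s$ lies in the past of $p$, has $w^0>0$, and satisfies
\[
(p-w)^2>(\sigma+s/2)^2-c^2s^2>\sigma^2 .
\]
All these points are therefore good. By covariance and additivity,
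\[
{\cal M}(z+\Lambda\OO_s)\subset{\cal M}(z+\Lambda Z_s)\subset{\cal M}(L_{R,\eps}).
\]
So $z$ is good, a contradiction.
\end{proof}

\noindent{\it Remarks.} 1. The value $\pi$ only reflects the unit of mass. With masses $k\pi/\ell$ the critical radius is any prescribed length $\ell$.

2. In a locally covariant theory the time-slice axiom applies to the inclusion $L_{R,\eps}\subset D_R$, since the lens contains a Cauchy surface of the double cone \cite{BFV}. Hence $\AAA$ is not the Minkowski space net of a locally covariant theory with the time-slice property, although it satisfies (T) and (T$^*$).

3. The model uses infinitely many tensor fields, of unbounded rank. We do not decide whether a counterexample can be generated by finitely many tempered fields. By \cite{G} a single scalar generalized free field is not enough.
\medskip

The properties listed in Section 2, Propositions \ref{small}, \ref{large} and \ref{cauchy}, and Eq.\ (\ref{largeD}) together give the main result.

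\begin{thm}\label{main}
The tensor fields (\ref{fields}) satisfy the Wightman axioms, with a unique vacuum and a mass gap. The additive, local and Poincar\'e covariant net $\AAA$ that they generate has the following properties.
\begin{itemize}
\item[(i)] It satisfies energy nuclearity, the split property, wedge duality and the Bisognano-Wichmann property.
\item[(ii)] It satisfies the time-slice axiom in both forms {\rm (T)} and {\rm (T$^*$)}.
\item[(iii)] $\AAA(L_{R,\eps})=\AAA(D_R)$ if $R>\pi$ and $\eps>0$.
\item[(iv)] $\AAA(L_{R,\eps})\neq\AAA(D_R)$ if $R<\pi$ and $0<\eps<\min(R,\pi-R)$.
\end{itemize}
In particular, the time-slice axiom does not imply the diamond property.
\end{thm}

\end{document}
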